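\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\Rb}{$^{87}$Rb}
\newcommand{\z}[1]{\mathsf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ehf}{E_{\mathrm{hf}}}
\newcommand{\abg}{a_{\mathrm{bg}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Optimal radio-frequency dressing of interhyperfine Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far radio-frequency radiation (rf) can tune collisions between identical bosonic alkali atoms in different hyperfine levels. Within a quantum defect description of $s$-wave spin exchange, we solve the dressed problem for any periodic field and prove that the complex scattering length stays inside a disk fixed by zero-field data. For $^{87}$Rb, the standard three-parameter model puts the limit at 56 Bohr radii on either side of the triplet scattering length. We show that the limit is sharp, and that one rf tone and the bias field can tune two component pairs independently along the boundaries of their disks. Our solution also accounts analytically for the resonances near 9\,G and 18\,G and their main avoided crossings.
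\end{abstract}


\maketitle

Mixtures of \Rb\ atoms in the two ground hyperfine levels are used for spin squeezing~\cite{gross10} and for studies of phase separation~\cite{tojo10}. These experiments tune the interspecies scattering length with a Feshbach resonance~\cite{chin10} near 9\,G, which decays by spin relaxation. Decay replaces the pole of a resonance by a circle in the complex plane~\cite{hutson07}, so the tuning range is finite and its use costs atoms. A bias field also offers only one adjustable parameter, whereas a multicomponent gas has several scattering lengths.

Radio-frequency radiation (rf) supplies further parameters. Kaufman \textit{et al.}~\cite{kaufman09} characterized nine such resonances, coupled their bound states with rf, and reproduced the resulting loss spectrum numerically. They proposed rf dressing as a route to independent control of different pairs, as did Zhang \textit{et al.}~\cite{zhang09}. Later calculations treated strong fields and rf-induced resonances~\cite{tscherbul10,hanna10}, and found lossless resonances in other systems when the entrance channel is the lowest dressed threshold~\cite{hanna10,owens16}. Loss can also be suppressed by interference, using optical dark states~\cite{wu12}, two-color modulation~\cite{guthmann25}, or coupled Floquet resonances~\cite{guthmann26,wang26}. One might expect a sufficiently elaborate waveform to do the same for the \Rb\ mixture. To our knowledge, the best performance that rf can achieve in this system has not been determined.

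In this Letter we determine it, under assumptions stated below, with a method that applies to every bosonic alkali isotope. We obtain the least loss compatible with a given scattering length, for all rf amplitudes, polarizations, and periodic waveforms at once. The bound excludes a pole. We then construct an rf-induced resonance that approaches the bound arbitrarily closely at almost any bias field. Combining it with a static resonance gives independent control of two pairs in a three-component gas, with both at their limits.

Let each atom have half-integer nuclear spin $I\geq 3/2$ and hyperfine levels $f_\pm=I\pm1/2$, with $f_-$ lower by $\Ehf$. We consider $s$-wave collisions with one atom in each level, set $\hbar=1$, and write the scattering length as $\tilde a=a-ib$. The loss rate coefficient is $K_2=4\pi b/\mu$, where $\mu$ is the reduced mass. The symmetrized spin states may be labeled as products $\ket{m_-,m_+}$, or by the total angular momentum $F=1,\dots,2I$ and its projection $M_F$. We denote the projector onto a given $F$ by $P_F$.

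An electronic singlet requires an antisymmetric nuclear state, and so has even $F$. At zero field, states of odd $F$ therefore feel only the triplet potential $V_T$, whose scattering length we call $a_T$. This explains the degeneracy of the $F=1$ and 3 bound states of \Rb\ noted in Ref.~\cite{hanna10}. Every even $F$ also occurs in the open manifold $f_-+f_-$. Its zero-field scattering length $\tilde a_F=a_F-ib_F$ is thus complex, and we take $b_F>0$.

Our main result is that the scattering length of any rf-dressed pair obeys
\begin{equation}
|\tilde a-a_T|^2\leq \cA\, b ,
\label{eq:bound}
\end{equation}
where
\begin{equation}
\cA=\sum_{F\ \mathrm{even}}p_FA_F,\qquad A_F=\frac{|\tilde a_F-a_T|^2}{b_F}.
\label{eq:A}
\end{equation}
Here $p_F$ is the time-averaged weight of $F$ in the spin state of the separated atoms. The fields enter only through these weights. Equation~(\ref{eq:bound}) describes a disk of diameter $\cA$ that touches the real axis at $a_T$. It implies $|a-a_T|\leq\cA/2$ and
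\begin{equation}
b\geq \cA/2-\sqrt{\cA^2/4-(a-a_T)^2}.
\label{eq:bmin}
\end{equation}

The derivation rests on three assumptions. First, the atoms interact only through the singlet and triplet potentials. Second, the fields conserve the hyperfine level of each atom. The spin Hamiltonian $H_s(t)$ is otherwise arbitrary and may have any period, so it covers multiple tones, repeated pulse sequences, and quadratic Zeeman shifts. Third, exchange can be replaced by a boundary condition at a short distance $r_0$, whose difference from the triplet boundary condition is independent of the fields and the collision energy. This condition includes the coupling to the other two hyperfine manifolds. The last two assumptions require Zeeman and rf energies small compared with $\Ehf$. The first and third are also made in Refs.~\cite{kaufman09,hanna10}, and the second in Ref.~\cite{tscherbul10}.

A change of logarithmic derivative at $r_0$ is equivalent to a delta-shell potential. The Hamiltonian is therefore
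\begin{equation}
H=H_T+H_s(t)+\Lambda\,\delta(r-r_0),\quad \Lambda=\sum_{F\ \mathrm{even}}\lambda_FP_F,
\label{eq:H}
\end{equation}
with $H_T=-\partial_r^2/2\mu+V_T$ and complex constants $\lambda_F$. We write $P$ for the sum of the even-$F$ projectors. The dressed channels are the periodic eigenvectors $\ket{u_n}$ of $\mathcal H=H_s(t)-i\partial_t$, with thresholds $\epsilon_n$ and all photon replicas included. They form an orthonormal basis when inner products are averaged over a period~\cite{sambe73}. The entrance channel is $n=0$, with $\epsilon_0=0$, and $p_F=\bra{u_0}P_F\ket{u_0}$.

Let $\phi_E(r)$ be the regular triplet solution at energy $E=k^2/2\mu$, with asymptotic form $\sin(kr+\delta_T)/k$, so that $\phi_0\to r-a_T$. Let $G(E)=\bra{r_0}(E+i0-H_T)^{-1}\ket{r_0}$. With $N=2\mu\phi_0(r_0)^2$, we define
\begin{equation}
\cG(E)=\frac{G(0)-G(E)}{N},\qquad Z_F=\frac{\lambda_F^{-1}-G(0)}{N}.
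\end{equation}
The function $\cG$ depends only on $V_T$. It vanishes at $E=0$, is real for $E<0$, and for $E>0$ has
\begin{equation}
\im\cG(E)=k\,\phi_E(r_0)^2/\phi_0(r_0)^2\geq0 .
\label{eq:img}
\end{equation}
It is continuous except for simple poles at the triplet bound states. Near the least bound one, with binding energy $E_b$, we have $\cG(-\epsilon)\simeq R/(\epsilon-E_b)$ with $R>0$.

At zero collision energy the Lippmann--Schwinger equation, evaluated at $r_0$, reads
\begin{equation}
\ket{\Psi(r_0)}=\phi_0(r_0)\ket{u_0}+G(-\mathcal H)\Lambda\ket{\Psi(r_0)}.
\end{equation}
We project it with $P$ and set $\ket{x}=2\mu\phi_0(r_0)\Lambda\ket{\Psi(r_0)}$, $\ket{s}=P\ket{u_0}$, and $Z=\sum_FZ_FP_F$. This gives
\begin{equation}
\Big[Z+\sum_n\cG(-\epsilon_n)P\ket{u_n}\bra{u_n}P\Big]\ket{x}=\ket{s}.
\label{eq:x}
\end{equation}
The zero-energy Green function between $r_0$ and a distant point tends to $-2\mu\phi_0(r_0)$. The entrance channel wave function thus tends to $r-a_T-\langle s|x\rangle$, and
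\begin{equation}
\tilde a=a_T+\langle s|x\rangle .
\label{eq:a}
\end{equation}
With the fields off these equations give $Z_F=1/(\tilde a_F-a_T)$, and hence $\im Z_F=1/A_F$. The operator in \refeq{eq:x} has a strictly positive imaginary part on the range of $P$, so the solution exists and is unique. A threshold that falls exactly on a pole of $\cG$ is treated as a limit. Equations~(\ref{eq:x}) and (\ref{eq:a}) include bound-bound, bound-free, and free-free rf couplings to all orders.

To prove \refeq{eq:bound}, we multiply \refeq{eq:x} by $\bra{x}$ and take the imaginary part. Since $\im\langle x|s\rangle=b$,
\begin{equation}
b=\sum_F\frac{\|P_Fx\|^2}{A_F}+\sum_{\epsilon_n<0}\im\cG(-\epsilon_n)\,|\langle u_n|x\rangle|^2 .
\label{eq:flux}
\end{equation}
The first sum is the loss to $f_-+f_-$. The second is the loss to lower dressed thresholds, and is nonnegative. The Cauchy--Schwarz inequality now yields
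\begin{align}
|\langle s|x\rangle|^2&\leq\Big(\sum_F\sqrt{p_F}\,\|P_Fx\|\Big)^2\nonumber\\
&\leq\cA\sum_F\frac{\|P_Fx\|^2}{A_F}\leq\cA\,b ,
\label{eq:cs}
\end{align}
which is the stated result. The same combination of flux balance and Cauchy--Schwarz is used to bound the response of absorbing optical media~\cite{miller16}. The argument extends to nonzero collision energy~\cite{noteEnergy}.

Equation~(\ref{eq:flux}) shows why interference cannot remove the loss. A single short-range amplitude $\ket{x}$ both shifts the scattering length and feeds the lower manifold. A superposition of bound states that does not decay is consequently decoupled from the entrance channel as well.

The lengths $A_F$ can be evaluated in the three-parameter model of Refs.~\cite{hanna09,kaufman09}. There all three hyperfine manifolds are kept explicitly, and $\Lambda$ is a real multiple of the singlet projector. Let $w_{--}$, $w_{-+}$, and $w_{++}$ be the weights of these manifolds in the singlet state of given $F$. At zero field the steps leading to \refeq{eq:a} give
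\begin{equation}
\frac{w_{-+}}{\tilde a_F-a_T}=\frac{1}{a_S-a_T}+w_{--}\cG(\Ehf)+w_{++}\cG(-\Ehf),
\label{eq:three}
\end{equation}
where $a_S$ is the singlet scattering length. Only the middle term on the right is complex.

In quantum defect theory, $k\phi_E(r_0)^2$ is proportional to a function $C^{-2}(E)$ that tends to 1 far above the van der Waals energy. At threshold it tends to $kL$, where $L=\bar a[1+(1-a_T/\bar a)^2]$ and $\bar a$ is the mean scattering length~\cite{julienne89,idziaszek10}. Equation~(\ref{eq:img}) then gives $\im\cG(\Ehf)\simeq1/L$. Inserting the weights~\cite{noteWeights}, we find
\begin{equation}
A_F=\frac{w_{-+}}{w_{--}}L=\frac{2F(F+1)}{2I(2I+1)-F(F+1)}\,L ,
\label{eq:AF}
\end{equation}
which does not depend on $a_S$.

For \Rb\ the only even value is $F=2$, and we drop the index on $p$, $A$, and $Z$. With $\bar a=78.9\,a_0$ and $a_T=99.0\,a_0$~\cite{chin10,vankempen02}, where $a_0$ is the Bohr radius, \refeq{eq:AF} gives $A=2L=168\,a_0$. Two independently dressed atoms are in a product state at every instant, and product states have $p\leq2/3$~\cite{noteProduct}. For every rf field, therefore,
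\begin{equation}
|a-a_T|\leq A/3\approx56\,a_0 .
\label{eq:rb}
\end{equation}
In this model rf can neither switch off the interspecies interaction nor make it attractive.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|c||c|c|}
\hline
 & & & & \multicolumn{4}{c||}{Ref.~\cite{kaufman09}} & \multicolumn{2}{c|}{This work}\\
Resonance & $j$ & $p$ & $p'$ & $\abg/a_0$ & $\Delta B$ (mG) & $\gamma_B$ (mG) & Diameter ($a_0$) & $\Delta B$ (mG) & $pA/a_0$\\
\hline\hline
$\z a+\z d\leftrightarrow(\z{cf})$ & 2 & 1/3 & 1/2 & 98.0 & 1.3 & 4.6 & 55 & 1.35 & 56\\
$\z a+\z e\leftrightarrow(\z{cg})$ & 2 & 1/2 & 1/2 & 97.7 & 2.0 & 4.7 & 83 & 2.02 & 84\\
$\z a+\z f\leftrightarrow(\z{ch})$ & 2 & 1/2 & 1/3 & 97.7 & 1.3 & 3.0 & 85 & 1.35 & 84\\
\hline
$\z a+\z d\leftrightarrow(\z{be})$ & 1 & 1/3 & 1/6 & 98.0 & 0.95 & 3.4 & 55 & 0.90 & 56\\
$\z a+\z e\leftrightarrow(\z{bf})$ & 1 & 1/2 & 0 & 97.7 & & & & 0 & \\
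$\z a+\z f\leftrightarrow(\z{bg})$ & 1 & 1/2 & 1/6 & 97.7 & 1.4 & 3.2 & 85 & 1.35 & 84\\
$\z a+\z g\leftrightarrow(\z{bh})$ & 1 & 1/3 & 2/3 & 98.0 & 3.8 & 12.8 & 58 & 3.6 & 56\\
$\z b+\z d\leftrightarrow(\z{ce})$ & 1 & 2/3 & 1/3 & 97.4 & 3.5 & 6.1 & 112 & 3.6 & 112\\
$\z b+\z e\leftrightarrow(\z{cf})$ & 1 & 1/6 & 1/2 & 98.3 & 1.4 & 15.5 & 18 & 1.35 & 28\\
\hline
\end{tabular}
\caption{Comparison with the numerically calculated \Rb\ resonances of Ref.~\cite{kaufman09}, near 9\,G ($j=2$) and 18\,G ($j=1$). The $F=2$ weights of the entrance channel and bound state are $p$ and $p'$. The published parameters refer to the line shape $\tilde a=\abg[1-\Delta B/(B-B_0-i\gamma_B/2)]$, whose diameter is $2\abg\Delta B/\gamma_B$. The limit $pA$ has no adjustable parameter. Our widths follow from \refeq{eq:widths}, with the single scale $Rb_2$ set by $\gamma_B$ in the second row. In the last row the $\z a+\z d$ channel is open, so the resonance lies strictly inside its disk.}
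\label{table:comparison}
\end{table*}

We first test these results without rf. As in Ref.~\cite{kaufman09}, we label the \Rb\ Zeeman states $\z a,\z b,\z c$ for $m_-=1,0,-1$ and $\z d,\dots,\z h$ for $m_+=-2,\dots,2$, and put bound states in parentheses. In the linear Zeeman regime the channel energies are $\omega_L(m_+-m_-)$, with $\omega_L=2\mu_BB/(2I+1)$. Each block with $|M_F|\leq2$ contains one $F=2$ state, so \refeq{eq:x} is scalar:
\begin{equation}
\tilde a-a_T=\frac{p}{Z+\sum_np_n\cG(-\epsilon_n)} .
\label{eq:static}
\end{equation}
The sum runs over the block. The weights $p_n$ are squared Clebsch--Gordan coefficients, equal to $M_F^2/6$ for $m_-=0$ and to $(2\pm M_F)(3\mp M_F)/12$ for $m_-=\pm1$. If the entrance channel is the lowest in its block, the sum is real and \refeq{eq:bound} is an equality. Such a static resonance is already optimal, and no dressing that preserves $p$ can enlarge its circle.

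The regular part of $\cG$ is of order $1/\bar a$, while $|Z|^{-1}\approx2\,a_0$ in \Rb. Near a resonance we may therefore keep only the pole term of one closed channel, with weight $p'$ and threshold $j\mu_BB$. For $b_2\ll|a_2-a_T|$, \refeq{eq:static} then gives the position, width, and decay width as
\begin{align}
j\mu_BB_0&=E_b+p'D,\qquad D=R\,(a_T-a_2),\nonumber\\
j\mu_B\abg\Delta B&=pp'RAb_2,\qquad j\mu_B\gamma_B=2p'Rb_2 .
\label{eq:widths}
\end{align}
Table~\ref{table:comparison} compares these expressions with the calculations of Ref.~\cite{kaufman09}. All seven diameters that should equal $pA$ do so within 4\%, and the eight tabulated widths agree within 6\%. The $(\z{bf})$ state has $p'=0$, which explains why its resonance was too narrow to fit.

The main avoided crossings of the dressed spectrum follow as well. The measured $\z a+\z e$ resonances at 17.821\,G and 9.1047\,G~\cite{kaufman09} fix $E_b/2\pi=24.95$\,MHz and $D/2\pi=1.09$\,MHz. A bound state lies $E_b+p'D$ below its threshold, so rf couples $(\z{cg})$ resonantly to $(\z{bg})$ at $\omega_L-D/3$ and to $(\z{ch})$ at $\omega_L+D/6$. These frequencies are 6.01\,MHz at 9.1\,G and 6.56\,MHz at 9.11\,G. The observed values are 6.02\,MHz and 6.55\,MHz. The differences are smaller than the nuclear and quadratic Zeeman terms, of about 30\,kHz, omitted from this estimate.

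We now show, for general $I$, that rf can reach the boundary of the disk away from any static resonance. We apply a field of amplitude $B_{\rm rf}$ rotating about the bias field at frequency $\omega$, and set $\Omega=2\mu_BB_{\rm rf}/(2I+1)$. Passing to the rotating frame leaves each $P_F$ unchanged. We may thus replace $\mathcal H$ by the static operator
\begin{equation}
(\omega_L-\omega)f^+_z+\Omega f^+_x-(\omega_L+\omega)f^-_z-\Omega f^-_x ,
\end{equation}
where $\vec f^{\,\pm}$ is the spin of the atom in level $f_\pm$. Its eigenstates are Zeeman states tilted through $\theta_\pm=\arctan[\Omega/(\omega_L\mp\omega)]$. Their energies are $m_+\omega_+-m_-\omega_-$, with $\omega_\pm=(\omega_L\mp\omega)/\cos\theta_\pm$. For \Rb, \refeq{eq:x} becomes a $5\times5$ system.

We choose the dressed entrance channel $\ket{1-f_-,-f_+}$, which is $\z b+\z d$ in \Rb. Without rf it is the lower of the two channels with $M_F=1-2I$. The only even $F$ in this block is $2I-1$, with weight $p=f_+/2I$. The stretched channel $\ket{u_*}=\ket{-f_-,-f_+}$ lies $\omega_-$ higher, so its bound state is resonant for $\omega\simeq E_b-\omega_L$.

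Without rf the stretched state has odd $F=2I$, and neither decays nor couples to the entrance channel. A common tilt of both spins preserves $F$, so only the relative angle $\theta=\theta_--\theta_+$ matters. Expanding the rotation gives
\begin{align}
\ket{v}\equiv P\ket{u_*}&=-\theta\sqrt{f_-/2}\;\ket{s}+O(\Omega^2),\nonumber\\
\theta&\simeq\frac{\Omega}{E_b}+\frac{\Omega}{E_b-2\omega_L}.
\label{eq:v}
\end{align}
We separate this channel by writing the operator in \refeq{eq:x} as $W+\cG_*\ket{v}\bra{v}$, with $\cG_*=\cG(-\omega_-)$. Inverting the rank-one term, we obtain exactly
\begin{equation}
\tilde a-a_T=\bra{s}W^{-1}\ket{s}-\frac{\bra{s}W^{-1}\ket{v}\bra{v}W^{-1}\ket{s}}{\cG_*^{-1}+\bra{v}W^{-1}\ket{v}} .
\label{eq:rankone}
\end{equation}

Since $\cG_*^{-1}$ has a simple zero at $\omega_-=E_b$, for small $\Omega$ we can choose $\omega$ so that $\cG_*^{-1}=yf_-\theta^2/2$, for any fixed real $y$. Now let $\Omega\to0$. Except at finitely many bias fields~\cite{noteFields}, $W$ tends to an invertible matrix that conserves $M_F$. In the entrance block it is the number $\zeta=Z_{2I-1}+(1-p)\cG(-2\omega_L)$, for which $\im\zeta=1/A_{2I-1}$. Using $\langle s|s\rangle\to p$ and \refeq{eq:v}, we find
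\begin{equation}
\tilde a-a_T\to\frac{p}{\zeta}-\frac{p^2/\zeta^2}{y+p/\zeta}=\frac{p}{\zeta+p/y}.
\label{eq:circle}
\end{equation}
As $y$ runs over the real line, closed at infinity, this traces the whole circle of diameter $pA_{2I-1}$. Equation~(\ref{eq:bmin}) is therefore sharp for this pair at every allowed value of $a$. In \Rb\ we have $p=2/3$, so the absolute limit of \refeq{eq:rb} is sharp too, at every bias field below 17.8\,G.

The diameter stays finite for weak rf because the same field creates both the coupling and the decay, as found numerically for $^6$Li in Ref.~\cite{hanna10}. The full range of $a$ is $112\,a_0$. For comparison, Ref.~\cite{tscherbul10} quotes a variation of about $3\,a_0$ for an rf-induced $\z a+\z e$ resonance whose bound state decays even without rf. The price is a small width, $\Gamma\simeq pf_-\theta^2Rb_2$. For \Rb\ at 9.09\,G and $B_{\rm rf}=2$\,G we estimate $\Gamma/2\pi\approx250$\,Hz, increasing as $B_{\rm rf}^2$. Collision energies and Zeeman fluctuations must be kept below this width.

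The construction also provides independent control. Consider a mixture of $\z a$, $\z b$, and $\z d$ atoms near the static $\z a+\z d$ resonance at 9.09\,G, with the tone just described. Relative to $\z a+\z d$, the thresholds lie at $q(2\omega_L-E_b)+lE_b$ as $\Omega\to0$, where $q=0,\dots,4$ and $l=0,1,2$. At this field only $\z b+\z d$, with $q=0$ and $l=1$, meets a pole of $\cG$. We apply \refeq{eq:rankone} with $\ket{v}$ taken from that channel and $\ket{s}$ from $\z a+\z d$. In the limit these vectors lie in different $M_F$ blocks, so the numerator vanishes. The imaginary part of the denominator stays nonzero, whatever the value of $\cG_*$.

It follows that $\tilde a_{\z{ad}}$ tends to its rf-free value, \refeq{eq:static}, which depends only on $B$. At each such field, $\omega$ places $\tilde a_{\z{bd}}$ anywhere on the circle of \refeq{eq:circle}. The two scattering lengths are thus tuned independently, over about $\pm28\,a_0$ and $\pm56\,a_0$, and each has the least loss allowed for its spin state. Pairs within one hyperfine level are unaffected in the linear Zeeman regime, where the field rotates both spins together.

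These conclusions have definite limits. Dipolar interactions can produce resonances that \refeq{eq:bound} does not cover. They also give the stretched state a small width of its own, which sets the lowest useful rf amplitude. Microwaves near $\Ehf$~\cite{papoular10} fall outside our assumptions.

The value $A=168\,a_0$, moreover, belongs to the three-parameter model, whereas \refeq{eq:bound} uses whatever $A$ the true potentials give. The correction may be appreciable in \Rb, where $a_S$ and $a_T$ nearly coincide. Coupled-channels calculations with other potentials~\cite{tscherbul10} find that rf shifts the 9\,G resonance without changing its width, but quote a threefold enhancement of $a$ there. If that factor is measured from the background, it requires a considerably larger $A$. We have not resolved this difference. A zero-field determination of $\tilde a_2$ would settle the value.

In conclusion, we have solved the rf-dressed spin-exchange problem for bosonic alkali atoms in different hyperfine levels, and shown that zero-field data limit the performance of every periodic drive. Dressing can move a resonance or create a new one, but cannot take the scattering length outside a known disk. A weak rotating field coupled to the stretched bound state approaches the boundary of that disk, and together with the bias field it tunes two pairs of a \Rb\ mixture independently at the least possible loss.

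\begin{thebibliography}{99}
\bibitem{noteEnergy} At energy $E$, replace $\cG(-\epsilon_n)$ by $\cG(E-\epsilon_n)$ in \refeq{eq:x}, and put $\tau=\langle s|x\rangle$ and $\kappa=\im\cG(E)$. The elastic $S$-matrix element is $S=S_T(1-2i\kappa\tau)$, where $S_T=e^{2i\delta_T}$. Hence $1-|S|^2=4\kappa(-\im\tau-\kappa|\tau|^2)$. Equation~(\ref{eq:flux}) now gives $-\im\tau$, and its second sum contains the entrance term $\kappa|\tau|^2$. Equation~(\ref{eq:cs}) then yields $|S-S_T|^2\leq\kappa\cA\,(1-|S|^2)$.
\bibitem{noteWeights} The one-atom projector onto $f_-$ is $(I-2\vec s\cdot\vec I)/(2I+1)$, where $\vec s$ is the electron spin. In a singlet, $\langle\vec s_1\rangle=\langle\vec s_2\rangle=0$, $\langle s_{1\alpha}s_{2\beta}\rangle=-\delta_{\alpha\beta}/4$, and $\vec I_1\cdot\vec I_2=F(F+1)/2-I(I+1)$. Therefore $(2I+1)^2w_{--}=I^2-\vec I_1\cdot\vec I_2=I(2I+1)-F(F+1)/2$, and $(2I+1)^2w_{-+}=2[I(I+1)+\vec I_1\cdot\vec I_2]=F(F+1)$.
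\bibitem{noteProduct} Represent the spin-1 state by a complex unit vector $\vec e$, and let $\vec J$ act on the spin-2 state $\chi$. The Wigner--Eckart theorem gives $p=\|(\vec e\cdot\vec J)\chi\|^2/6$. After a rotation and a change of phase, $\vec e\cdot\vec J=(\alpha J_++\beta J_-)/\sqrt2$, with real $\alpha$ and $\beta$ and $\alpha^2+\beta^2=1$. This operator exchanges odd and even $m$. On $m=\pm1$ its Gram matrix has diagonal entries $2\alpha^2+3\beta^2$ and $3\alpha^2+2\beta^2$, and off-diagonal entry $3\alpha\beta$. The larger eigenvalue is $(5+\sqrt{1+32\alpha^2\beta^2})/2\leq4$. The block acting on even $m$ is the adjoint of this one with $\alpha\leftrightarrow\beta$, and has the same norm. Hence $p\leq2/3$.
\bibitem{noteFields} As $\Omega\to0$ the thresholds lie $q(2\omega_L-E_b)+lE_b$ above the entrance channel, with $q=m_++f_+\geq0$ and $l=1-f_--m_-\leq1$. For $q=0$ only the stretched channel is closed. For $q>0$ a threshold equals one of the finitely many triplet binding energies only at finitely many values of $\omega_L$, which we exclude. These include $2\omega_L=E_b$ and $\omega_L=E_b$, where $\theta$ in \refeq{eq:v} is singular or zero. None lies in the range $0<2\omega_L<E_b$.
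\end{thebibliography}

\end{document}
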